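\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}[[t]]}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
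\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{A short proof of the classification of\\ polarized deformation quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Donin's classification of polarized deformation
quantizations and of his formula for their Fedosov class. A polarized
quantization and the deformed symplectic structure that classifies it
are obtained from one and the same connection form.

We also determine when the extension class occurring in the theorem is defined.
\end{abstract}

\tableofcontents

\section{Introduction}

Up to equivalence, deformation quantizations of a symplectic manifold
$(M,\omega)$ correspond to formal deformations of $\omega$ taken modulo the
group $\Aut(M)$ of formal automorphisms of $M$. J.~Donin
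\cite[Theorem 10.1]{Do} found the counterpart of this fact for a manifold with
a complex polarization $\PP$.

A polarized deformation quantization (PDQ) is a quantization $\bA_t$ with a
complete commutative subalgebra $\bO_t$ deforming the functions constant along
$\PP$. Let $\YY$ be the set of deformations $(\omega_t,\PP_t)$ of
$(\omega,\PP)$. Donin's theorem matches classes of PDQ's with $\Aut(M)$-orbits
in $\YY$. The form $\omega_t$ represents the extension class of the PDQ, and
$\omega_t+\frac t2\tr(\nabla^2|_{\PP_t})$ represents its Fedosov class.

Our proof rests on one observation. Power series in $X_1,\dots,X_n$,
$Y_1,\dots,Y_n$, $t$ form both a Poisson algebra and a Weyl algebra, and the two
brackets agree on the series of degree at most one in $Y$. So a connection form
$\gamma$ with values in these series is flat in the classical sense exactly
when it is flat in the quantum sense. Taking flat sections in the two senses
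gives maps
\begin{equation}\label{diagram}
\{\mbox{classes of PDQ's}\}\ \longleftarrow\
\{\mbox{admissible forms }\gamma\}\ \longrightarrow\ \YY/\Aut(M).
\end{equation}
Both maps are onto, because the canonical connection on jets supplies a form
$\gamma$. They have the same fibers, because an isomorphism that respects the
polarization sends $X_i,Y_i$ to series of degree at most one in $Y$. This is the
classification, and the two characteristic classes are read off from $\gamma$.

In contrast with \cite{Do}, we use no Hochschild cohomology, do not lift Darboux
coordinates on $M$, and never solve Fedosov's equation. The tools are partitions
of unity and the Poincar\'e lemma for polynomials. From the literature, the proof
of the theorem takes only Peetre's theorem and the definition of the Fedosov class.

One point of the statement needs care. In \cite{Do}, a polarization of $\omega_t$
is understood both as an integrable Lagrangian distribution and as one that
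admits adapted Darboux coordinates; Proposition 4.1 there asserts that the two
notions agree for deformations. We write $\YY\supset\YY_D$ for the two resulting
sets. They coincide if $\PP$ satisfies a Dolbeault lemma
(Corollary \ref{dolbeault}), but not always (Example \ref{mizohata}). We impose
no extra condition on $\PP$. We prove that $\YY$ classifies all PDQ's, and that
$\YY_D$ classifies those whose extension class is defined. If $\YY=\YY_D$, this
is exactly the statement of \cite{Do}. Otherwise some PDQ's have no extension
class, and the distinction is unavoidable.

Let us indicate the earlier work on which we draw.

N.~Reshetikhin and M.~Yakimov \cite{RY} treated Lagrangian fibrations, and
A.~Karabegov \cite{Ka1,Ka2} treated K\"ahler manifolds. The fiberwise Wick product
was used in Fedosov's scheme by M.~Bordemann and S.~Waldmann \cite{BW}. The
derivation of the trace term by comparing Wick and Weyl ordering is taken from
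P.~Bressler and Donin \cite{BD} and from \cite{Do}.

That the jets of a star-product carry a Fedosov connection is well known, see
\cite{Xu,BNT}. The classical analogue of Fedosov's construction was studied by
C.~Emmrich and A.~Weinstein \cite{EW}.

Our observation is a fiberwise form of the correspondence between twisted
differential operators and twisted cotangent bundles \cite{BB}. Fedosov
connections have been built from classical flat connections on cotangent bundles
\cite{BNW}, on K\"ahler manifolds by K.~Chan, N.~C.~Leung and Q.~Li \cite{CLL}, and
for Nirenberg integrable polarizations by D.~Wang and Y.~Yau \cite{WY}. These
constructions are the closest to ours. What we add is that every PDQ, and every
equivalence of PDQ's, comes from the classical side.

Here is the plan. Sections 2 and 3 introduce the objects that appear in the
theorem. Section 4 puts the jet bundle in normal form. Section 5 proves the
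claims about (\ref{diagram}). Section 6 computes the characteristic classes.
Section 7 states the main theorem and compares $\YY$ with $\YY_D$.

\section{Classical and quantum deformations of a polarized symplectic manifold}

\subsection{Deformed polarizations}\label{secpol}

All functions and tensors on $M$ are complex valued, and $\dim M=2n$.
Coordinates are $2n$ functions with pointwise independent differentials.
We put $\CC=C^\infty_M[[t]]$ and write $\sigma$ for reduction modulo $t$.
The group $\Aut(M)$ consists of the operators $e^{t\xi}$, where $\xi$ is a formal
vector field. Taking logarithms shows that these are all the $\Ct$-algebra
automorphisms of $\CC$ equal to the identity modulo $t$.

We fix a {\em polarized symplectic manifold} $(M,\omega,\PP)$. This means that
locally there are {\em adapted Darboux coordinates} $x_i,y_i$:
$$\omega=\sum_i dy_i\wedge dx_i,\qquad \PP=(dx_1,\dots,dx_n)^\perp .$$
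The Poisson bracket $\omega^{-1}$ is normalized by $\{y_i,x_j\}=\delta_{ij}$.
The sheaf of functions constant along $\PP$ is denoted by $\OO_\PP$.

\begin{definition}
The set $\YY$ consists of pairs $(\omega_t,\PP_t)$, where
$\omega_t=\omega+t\omega_1+\cdots$ is closed, $\PP_t$ is Lagrangian for
$\omega_t$, and locally $\PP_t=(d\hat x_1,\dots,d\hat x_n)^\perp$ for some
$\hat x_i\in\CC$ such that the $d\sigma(\hat x_i)$ form a frame of $\PP^\perp$.
The subset $\YY_D$ consists of the pairs that locally have adapted Darboux
coordinates in $\CC$.
\end{definition}

Complete the functions $x_i=\sigma(\hat x_i)$ to coordinates. The local formal
automorphism
\begin{equation}\label{taylor}
f\mapsto\sum_k \frac1{k!}\,(\hat x-x)^k\,\pa_x^kf
\end{equation}
($k$ is a multi-index) takes $x_i$ to $\hat x_i$, hence $\PP[[t]]$ to $\PP_t$.
In particular, $\sigma(\OO_{\PP_t})=\OO_\PP$.

\subsection{Polarized deformation quantization}

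A {\em deformation quantization} is a sheaf $\bA_t$ of unital $\Ct$-algebras with
a homomorphism $\sigma:\bA_t\to C^\infty_M$, such that $(\bA_t,\sigma)$ is
isomorphic to $(\CC,\sigma)$ as a sheaf of $\Ct$-modules and $\frac1t(ab-ba)$
induces $\omega^{-1}$. It is a {\em star-product} if $\bA_t=\CC$, the unit is $1$,
and the product $\mu_t$ is a series of bidifferential operators.

\begin{definition}
A {\em PDQ} is a deformation quantization $\bA_t$ with a $t$-adically complete
commutative $\Ct$-subalgebra $\bO_t$ such that $\sigma(\bO_t)=\OO_\PP$ as
sheaves. {\em Equivalences} are isomorphisms of pairs commuting with $\sigma$.
A {\em polarized star-product} (PSP) is a PDQ of the form
$(\CC,\mu_t,\OO_{\PP_t})$, where $\mu_t$ is a star-product and $\mu_t(f,g)=fg$
for all $f\in\OO_{\PP_t}$, $g\in\CC$.
\end{definition}

Completeness means that a section belongs to $\bO_t$ if, for every $k$, it is
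locally congruent modulo $t^k$ to a section of $\bO_t$.

Peetre's theorem \cite[\S19]{KMS} says that a $\C$-multilinear morphism of sheaves
of smooth functions is locally a multidifferential operator. Hence every
deformation quantization is equivalent to a star-product (multiply the module
isomorphism by an invertible function to make the unit equal to $1$), and
equivalences of star-products are series of differential operators.

\subsection{Polarized algebras}

The next notion lets us treat the classical and the quantum case together.

\begin{definition}
A {\em polarized algebra of type} $\ep\in\{0,1\}$ is the sheaf $\CC$ with a
product, a bracket $[\cdot,\cdot]$, and a complete subalgebra $\OO$ such that
$[\OO,\OO]=0$ and $\sigma(\OO)=\OO_\PP$. For $\ep=0$, the product is the usual one
and the bracket is a Poisson bracket deforming $\omega^{-1}$. For $\ep=1$, the
product is a star-product and the bracket is its commutator {\em divided by $t$}.
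An equivalence is an isomorphism equal to the identity modulo $t$.
\end{definition}

\begin{lemma}\label{types}
a) If $\hat x_i\in\OO$ reduce to adapted coordinates $x_i$ modulo $t$, then $\OO$
is the centralizer of $\hat x_1,\dots,\hat x_n$.

b) Classes of polarized algebras of type $1$ are the classes of PDQ's. Classes of
type $0$ are the $\Aut(M)$-orbits in $\YY$.
\end{lemma}

\begin{proof}
a) If $a$ commutes with the $\hat x_i$, then $\sigma(a)\in\OO_\PP$. So locally
$a=b+ta'$, where $b\in\OO$ and $a'$ again commutes with the $\hat x_i$. Iterate
and use completeness.

b) The first claim was just explained. A pair in $\YY$ gives the algebra
$(\CC,\omega_t^{-1},\OO_{\PP_t})$ of type $0$. Conversely, in an algebra of type
$0$ the Hamiltonian fields of the commuting functions $\hat x_i$ span
$\PP_t=(d\hat x_i)^\perp$, which is therefore Lagrangian. By a),
$\OO=\OO_{\PP_t}$. Thus $\PP_t=(d\OO)^\perp$ is globally defined, and the two
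constructions are mutually inverse.
\end{proof}

\section{Polarized symplectic connections}

This section is needed only for the formula for the Fedosov class. Let
$(\omega_t,\PP_t)\in\YY$. A formal connection $\nabla$ on $M$ is
{\em $\PP_t$-symplectic} if it is torsion free, preserves $\omega_t$, preserves
$\PP_t$, and its curvature $\nabla^2|_{\PP_t}$ vanishes on pairs of vectors from
$\PP_t$.

\begin{lemma}\label{connection}
Such connections exist. For each of them, locally
$\tr(\nabla^2|_{\PP_t})=d\lambda$ with $\lambda\in\PP_t^\perp$.
\end{lemma}

\begin{proof}
Let $\nabla$ have the first three properties. For $v\in\PP_t$ and any $u$,
$$(\nabla_vd\hat x_i)(u)=(\nabla_ud\hat x_i)(v)=0.$$
So the connection matrix of $\PP_t\cong\PP_t^\perp$ in the frame $d\hat x_i$ has
entries in $\PP_t^\perp$. This implies the fourth property, and we take for
$\lambda$ the trace of the matrix.

The first three properties survive gluing by a partition of unity, so existence
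is a local question. For a pair in $\YY_D$, take the flat connection of a Darboux
chart. In general, let $e_i$ be the Hamiltonian field of $\hat x_i$, complete the
$\hat x_i$ to coordinates, and put $f_i=\pa/\pa\hat x_i$. Set
$\nabla'_{f_j}e_i=[f_j,e_i]\in\PP_t$, and let the other derivatives of the frame
$e_i,f_j$ vanish. Then $\nabla'$ is torsion free and preserves $\PP_t$. Define
$$\omega_t(\nabla_uv-\nabla'_uv,w)=
\tfrac13(\nabla'_u\omega_t)(v,w)+\tfrac13(\nabla'_v\omega_t)(u,w).$$
The connection $\nabla$ is torsion free, and it preserves $\omega_t$ since
$d\omega_t=0$. For $v=e_i$, $w=e_j$ both terms on the right vanish: the first
because $\nabla'$ preserves $\PP_t$, the second because the $\omega_t(f_l,e_j)$ are
constant. So $\nabla$ preserves $\PP_t$.
\end{proof}

\section{The Weyl bundle and the jet bundle}

\subsection{Two structures on the Weyl bundle}

Let $\EE$ be the complexified cotangent bundle. The Lagrangian complements to
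$\PP^\perp\subset\EE$ form an affine bundle, so we may fix one, $\QQ$. By $X_i$
and $Y_i$ we denote local frames of $\PP^\perp$ and $\QQ$ with
$\omega^{-1}(Y_i,X_j)=\delta_{ij}$. Let $\WW=\widehat S(\EE)[[t]]$ be the completed
symmetric algebra. It has subsheaves $\Sc\subset\FF$, given locally by
$$\WW=\CC[[X,Y]],\qquad \Sc=\CC[[X]],\qquad \FF=\Sc\oplus\bigoplus_i\Sc\,Y_i.$$
Let $\chi:\WW\to\CC$ be the constant term. {\em Degree} means degree in $X,Y$.

We write $\WW^0$ for $\WW$ with the usual product and the fiberwise Poisson
bracket. We write $\WW^1$ for $\WW$ with the Wick product and its bracket,
$$a\circ b=\sum_k\frac{t^{|k|}}{k!}\,\pa_Y^ka\;\pa_X^kb,\qquad
[a,b]=\frac1t(a\circ b-b\circ a).$$
Neither structure depends on the frame, and in both
\begin{equation}\label{partial}
[a,X_i]=\pa a/\pa Y_i,\qquad [Y_i,a]=\pa a/\pa X_i .
\end{equation}
All $\CC$-multilinear maps of power series below are {\em continuous}: each
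coefficient of the value depends, locally, on finitely many coefficients of the
arguments, with $t$ counted among the variables. Isomorphisms and derivations are
required to respect both the product and the bracket.

\begin{lemma}\label{key}
a) $a\circ b=ab$ for $a\in\Sc$, $b\in\WW$.

b) The two brackets coincide on $\FF$, and $[\FF,\FF]\subset\FF$.

c) For either bracket, $\FF=\{a:[a,\Sc]\subset\Sc\}$.

d) A $\CC$-linear derivation of $\WW^\ep$ equals $[h,\cdot]$ for a unique $h$
with $\chi(h)=0$.
\end{lemma}

\begin{proof}
Part a) is immediate. For $a\in\FF$ we have
$a\circ b=ab+t\sum\pa_{Y_i}a\,\pa_{X_i}b$, which gives b). Part c) follows from b)
and (\ref{partial}). For d), apply the derivation $L$ to the relations
\begin{equation}\label{ccr}
[X_i,X_j]=[Y_i,Y_j]=0,\qquad [Y_i,X_j]=\delta_{ij}.
\end{equation}
By (\ref{partial}), the result says that the fiberwise form
$\sum_i(LX_i)\,dY_i-(LY_i)\,dX_i$ is closed. Its primitive $h$ satisfies
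$[h,\cdot]=L$ on the generators, hence everywhere.
\end{proof}

\subsection{Jets}

Let $\JJ$ be the sheaf of sections of the bundle of infinite jets of formal
functions. In coordinates $z_1,\dots,z_{2n}$ we have $\JJ=\CC[[Z]]$. The jet of a
function and the canonical flat connection are
$$jf=\sum_k\frac{\pa_z^kf}{k!}Z^k,\qquad
D^\JJ=\sum_i dz_i\,(\pa_{z_i}-\pa_{Z_i}).$$
The flat sections are exactly the $jf$. Let $\ev:\JJ\to\CC$ be the constant term.

A formal multidifferential operator on $\CC$ prolongs to a $\CC$-multilinear map
of $\JJ$ compatible with $j$: replace its coefficients by their jets and $\pa_z$
by $\pa_Z$. Each $Z^k=(jz-z)^k$ is a $\CC$-linear combination of jets, so
{\em identities between $\CC$-multilinear maps can be checked on jets}. Hence the
prolongation is unique and compatible with $D^\JJ$. In particular, a polarized
algebra gives a product and a bracket on $\JJ$ that obey the same identities as
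on $\CC$, and $D^\JJ$ acts by derivations.

Identifying $Z_i$ with $dz_i\in\EE$, we may write both $\JJ$ and $\WW$ locally as
$\CC[[Z]]$. A {\em lift} of $e\in\EE$ is a section equal to $e$ modulo $t$ and
terms of degree $\ge2$. A $\CC$-linear map is {\em unitriangular} if, modulo $t$,
it sends each $Z^k$ to $Z^k$ plus terms of higher degree. These notions do not
depend on the coordinates. A unitriangular map has a unitriangular inverse:
invert it modulo $t$ degree by degree, and then by a geometric series in $t$.

\begin{lemma}\label{subst}
Let $\BB$ be $\WW^\ep$, or the jet bundle of a polarized algebra of type $\ep$.
For lifts $\hat X_i,\hat Y_i\in\BB$ of $X_i,Y_i$, the ordered products
$$\Psi(X^kY^l)=\hat X_1^{k_1}\cdots\hat X_n^{k_n}\,
\hat Y_1^{l_1}\cdots\hat Y_n^{l_n}$$
define a unitriangular map $\Psi:\WW\to\BB$. If the lifts satisfy (\ref{ccr}),
then $\Psi$ is the unique isomorphism $\WW^\ep\to\BB$ sending $X_i,Y_i$ to
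$\hat X_i,\hat Y_i$.
\end{lemma}

\begin{proof}
Work locally and modulo $t^N$. Left multiplication by a lift is the sum of an
operator that raises degree and $t$ times an operator that lowers it by at most
some $r$. So a product of $m$ lifts has no terms of degree below $m-N(r+1)$. Thus
$\Psi$ is well defined and continuous. It is unitriangular because the product is
the usual one modulo $t$.

Assume (\ref{ccr}). For $\ep=0$, the map $\Psi$ is multiplicative, and a Poisson
bracket is determined by its values on generators. For $\ep=1$, the formula for
$\circ$ is just the rule for moving the $Y$'s to the right of the $X$'s by means
of (\ref{ccr}).
\end{proof}

\subsection{Normal form of the jet bundle}

\begin{propn}\label{normal}
For every polarized algebra of type $\ep$ there is a global unitriangular
isomorphism $\Psi:\WW^\ep\to\JJ$ such that $\Psi(\Sc)$ is the centralizer of
$j\OO$.
\end{propn}

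\begin{proof}
We construct a global $C^\infty_M$-linear lift $\EE\to\JJ$, $e\mapsto\hat e$,
satisfying (\ref{ccr}).

{\em Step 1.} Locally, lift $dx_i$ to $j\hat x_i-x_i$, where $\hat x_i\in\OO$ and
$\sigma(\hat x_i)=x_i$. Glue by a partition of unity. This gives a lift of
$\PP^\perp$ with values in the $\CC$-span of $j\OO$, so $[\hat X_i,\hat X_j]=0$.

{\em Step 2.} Locally, take any lifts $\hat Y_i$ and put
$e_{ij}=[\hat Y_i,\hat X_j]-\delta_{ij}$. The Jacobi identity gives
$[e_{ij},\hat X_l]=[e_{il},\hat X_j]$. Let $t^r$ be the lowest power of $t$ in the
matrix $(e_{ij})$, and let $(c_{ij})$ be the part of lowest degree $m$ in its
coefficient. Note that $(r,m)\ne(0,0)$. Modulo $t$, the operator
$[\cdot,\hat X_l]$ is $\pa_{Y_l}$ plus terms that do not lower degree. Hence
$\pa_{Y_l}c_{ij}=\pa_{Y_j}c_{il}$, and so $c_{ij}=\pa_{Y_j}u_i$ with $u_i$
homogeneous of degree $m+1$. Subtracting $t^ru_i$ from $\hat Y_i$ removes the term
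$t^rc_{ij}$. Repeating this for increasing $m$ clears the coefficient of $t^r$,
after which we pass to $r+1$. In the limit $[\hat Y_i,\hat X_j]=\delta_{ij}$.
This is an affine condition on the lift of $\QQ$, so the local solutions glue by
a partition of unity.

{\em Step 3.} Let $\Psi$ be given by Lemma \ref{subst} for the present lifts. By
the Leibniz rule, $[\Psi a,\hat X_i]=\Psi(\pa_{Y_i}a)$ for all $a$, and
$[\hat Y_i,\Psi a]=\Psi(\pa_{X_i}a)$ for $a\in\Sc$. So $\Psi(\Sc)$ is the
centralizer of the $\hat X_i$. The Jacobi identity now shows that
$[\hat Y_i,\hat Y_j]=\Psi(b_{ij})$ with $b_{ij}\in\Sc$, and that
$\sum b_{ij}\,dX_i\wedge dX_j$ is closed. Therefore
$$v_j=\int_0^1\sum_i X_i\,b_{ij}(sX)\,s\,ds\qquad\mbox{satisfies}\qquad
\pa_{X_i}v_j-\pa_{X_j}v_i=b_{ij}.$$
The map $Y_j\mapsto v_j$ does not depend on the frame. Replace $\hat Y_j$ by
$\hat Y_j-\Psi(v_j)$. This is still a lift, since
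$\sigma\chi(b_{ij})=\omega^{-1}(Y_i,Y_j)=0$, and now all of (\ref{ccr}) holds.

By the uniqueness in Lemma \ref{subst}, we obtain a global isomorphism $\Psi$.
The centralizer $\Psi(\Sc)$ of the $\hat X_i$ is commutative and contains $j\OO$,
so it centralizes $j\OO$. Conversely, whatever commutes with $j\OO$ commutes with
the $\hat X_i$.
\end{proof}

\section{Polarized algebras and flat connections}

\subsection{Admissible forms}

Fix any connection $\nabla^0$ on $\PP^\perp$, say $\nabla^0X_j=\sum_iA_{ij}X_i$,
and give $\QQ$ the dual connection. The induced connection on $\WW^\ep$ is
$d+[\sum A_{ij}X_iY_j,\cdot]$, where $d$ differentiates the coefficients. For a
global $\FF$-valued 1-form $\gamma$ with $\chi(\gamma)=0$, define a connection on
$\WW^\ep$ by
$$D^\ep=\nabla^0+[\gamma,\cdot]=d+[\Gamma,\cdot],\qquad
\Gamma=\gamma+\sum_{i,j}A_{ij}X_iY_j .$$
It acts by derivations and preserves $\Sc$ and $\FF$. Its curvature is
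$[\Omega,\cdot]$, where
$$\Omega=d\Gamma+\tfrac12[\Gamma,\Gamma],\qquad
\tfrac12[\Gamma,\Gamma](u,v)=[\Gamma(u),\Gamma(v)].$$
By Lemma \ref{key} b), {\em neither $\Omega$ nor the restriction $D$ of $D^\ep$ to
$\FF$ depends on $\ep$}. So the following conditions do not depend on $\ep$.

\begin{definition}
The form $\gamma$ is {\em admissible} if

1) $\Omega$ is scalar valued, that is, $D^\ep$ is flat;

2) $\sigma\chi(De)=-e$, as 1-forms, for all $e\in\EE\subset\FF$;

3) every function in $\OO_\PP$ is locally $\sigma\chi(a)$ for a flat section
$a\in\Sc$.
\end{definition}

\begin{propn}\label{flat}
Let $\gamma$ be admissible.

a) The map $\chi:\ker D^\ep\to\CC$ is bijective. The transported operations,
together with $\OO_\gamma=\chi(\Sc\cap\ker D)$, form a polarized algebra
$\bA^\ep_\gamma$ of type $\ep$.

b) There is a unitriangular isomorphism $\Phi$ of $\WW^\ep$ with the jet bundle
of $\bA_\gamma^\ep$ such that $\Phi D^\ep=D^\JJ\Phi$ and $\ev\Phi=\chi$.

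c) Locally, the $\CC$-span of the flat sections of $\Sc$ is dense in $\Sc$.
\end{propn}

\begin{proof}
In coordinates, write $D^\ep=\sum dz_i\,D_i$, and look for a $\CC$-linear map
$\Phi(a)=\sum_k\chi_k(a)Z^k/k!$. The two equations in b) mean that $\chi_0=\chi$
and that raising $k_i$ by one replaces $\chi_k$ by $T_i\chi_k$, where
$$(T_i\lambda)(a)=\pa_{z_i}\lambda(a)-\lambda(D_ia).$$
The $T_i$ act on $\CC$-linear maps $\lambda:\WW\to\CC$, and they commute because
$D^\ep$ is flat. So $\chi_k=T^k\chi$ is the unique solution, and $\Phi$ is global.
By 2), modulo $t$ the operator $D_i$ is $-\pa_{Z_i}$ plus terms that do not lower
degree. By induction on $|k|$, modulo $t$ the map $\chi_k$ vanishes in degrees
above $|k|$ and equals $\pa_Z^k$ in degree $|k|$. Thus $\Phi$ is unitriangular.

It follows that $f\mapsto\Phi^{-1}jf$ is inverse to $\chi:\ker D^\ep\to\CC$, and
that the transported operations are bidifferential. Checking on jets shows that
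$\Phi$ respects the operations. Moreover, $\Phi^{-1}jf-f$ is a lift of
$d\sigma(f)$. So the operations reduce modulo $t$ to the usual product and
$\omega^{-1}$, and $\sigma(\OO_\gamma)\subset\OO_\PP$; equality holds by 3). The
subalgebra $\OO_\gamma$ is complete and commutative because $\Sc$ is. For $\ep=0$
the product is the usual one, since $\chi$ is multiplicative. This proves a)
and b).

By 3), the $\CC$-span in c) is a subalgebra of $\Sc$ containing lifts of
$dx_1,\dots,dx_n$. Hence it is dense.
\end{proof}

\subsection{Existence and equivalence}

\begin{propn}\label{onto}
Every polarized algebra of type $\ep$ is equivalent to $\bA^\ep_\gamma$ for some
admissible $\gamma$.
\end{propn}

\begin{proof}
Take $\Psi$ from Proposition \ref{normal}. The flat connection
$\Psi^{-1}D^\JJ\Psi$ acts by derivations. It preserves $\Sc$, which is the
centralizer of a sheaf of flat sections. By Lemma \ref{key} c), d), it equals
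$\nabla^0+[\gamma,\cdot]$, where $\gamma$ is $\FF$-valued and $\chi(\gamma)=0$.
Condition 2) holds because $D^\JJ Z_i=-dz_i$ and $\Psi$ is unitriangular. The flat
sections are the $\Psi^{-1}jf$, and by Lemma \ref{types} a) such a section lies in
$\Sc$ exactly when $f\in\OO$. So 3) holds, and $f\mapsto\chi\Psi^{-1}jf$ is the
required equivalence.
\end{proof}

\begin{propn}\label{fibers}
For admissible $\gamma$ and $\tilde\gamma$, the algebras $\bA^0_\gamma$ and
$\bA^0_{\tilde\gamma}$ are equivalent if and only if $\bA^1_\gamma$ and
$\bA^1_{\tilde\gamma}$ are.
\end{propn}

\begin{proof}
Suppose that the algebras of type $\ep$ are equivalent, and let $\ep'=1-\ep$.
Prolong the equivalence to jets. By Proposition \ref{flat} b), c), we get a
unitriangular automorphism $g$ of $\WW^\ep$ with $gD^\ep g^{-1}=\tilde D^\ep$ and
$g(\Sc)=\Sc$. By Lemma \ref{key} c), $g(\FF)=\FF$.

The lifts $gX_i\in\Sc$ and $gY_i\in\FF$ satisfy (\ref{ccr}) in $\WW^\ep$, hence
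also in $\WW^{\ep'}$. By Lemma \ref{subst} they define a global unitriangular
automorphism $g'$ of $\WW^{\ep'}$. By Lemma \ref{key} a), $g'$ agrees with $g$ on
the monomials $X^k$ and $X^kY_i$, hence on $\FF$. So the connections
$g'D^{\ep'}g'^{-1}$ and $\tilde D^{\ep'}$ agree on $\FF$. They act by derivations
and $\FF$ contains the generators, so they are equal. On flat sections, $g'$ gives
an equivalence $\bA^{\ep'}_\gamma\to\bA^{\ep'}_{\tilde\gamma}$.
\end{proof}

\section{Characteristic classes}

In this section $\gamma$ is admissible, $(\omega_t,\PP_t)\in\YY$ is the pair given
by $\bA^0_\gamma$, and $\OO_t=\OO_\gamma=\OO_{\PP_t}$.

\subsection{The extension class}

We recall the definition from \cite[\S8.1]{Do}. For a polarized algebra put
$F=\{f:[f,\OO]\subset\OO\}$. The map $f\mapsto[f,\cdot]$ has kernel $\OO$ and sends
$F$ to the sheaf $\Der(\OO)$ of derivations given by formal differential operators.
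For $\OO_t$ with the usual product, these are locally the
$\sum a_i\,\pa/\pa\hat x_i$ with $a_i\in\OO_t$. A {\em splitting} is a right inverse
of $F\to\Der(\OO)$ that is left $\OO$-linear and preserves brackets.

The extension class is defined when splittings $s_\alpha$ exist on an open cover;
we then call the algebra {\em locally split}. It is the class of the cocycle
$s_\beta-s_\alpha$ in $H^1(M,\Omega^{1cl}_{\OO_t})$, where $\Omega^{1cl}_{\OO_t}$ is
the sheaf of closed forms in $\PP_t^\perp$. A 2-form that is locally
$d\lambda_\alpha$, with $\lambda_\alpha\in\PP_t^\perp$, {\em represents} the class
of $\lambda_\beta-\lambda_\alpha$.

\begin{propn}\label{extension}
a) $\bA^1_\gamma$ is a PSP with subalgebra $\OO_{\PP_t}$.

b) It is locally split if and only if $(\omega_t,\PP_t)\in\YY_D$. In that case
$\omega_t$ represents its extension class.
\end{propn}

\begin{proof}
a) By Lemma \ref{key} a), $\chi(a\circ b)=\chi(a)\chi(b)$ for $a\in\Sc$.

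b) By Proposition \ref{flat} c) and Lemma \ref{key} c), $F=\chi(\FF\cap\ker D)$ for
both $\bA^0_\gamma$ and $\bA^1_\gamma$. By Lemma \ref{key} a), b), the module
structures and the brackets on $F$ agree as well. So we may compute in the Poisson
algebra $\bA^0_\gamma$. A splitting $s$ gives adapted Darboux coordinates
$\hat x_i$, $\hat y_i=s(\pa/\pa\hat x_i)$. Conversely, such coordinates give the
splitting $\sum a_i\,\pa/\pa\hat x_i\mapsto\sum a_i\hat y_i$. It is contraction with
$\lambda=\sum\hat y_i\,d\hat x_i\in\PP_t^\perp$, and $d\lambda=\omega_t$.
\end{proof}

\subsection{The Fedosov class}

We recall the definition from \cite[Chapter 5]{Fe}. Fedosov's Weyl bundle is the
completed algebra generated by $\EE$ with relations $ee'-e'e=t\,\omega^{-1}(e,e')$,
so it is our $\WW^1$. Give $\EE$ weight $1$ and $t$ weight $2$, and let
$\delta=\sum dz_i\,\pa_{Z_i}$. A {\em Fedosov connection} is a flat connection
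$\nabla^s-\delta+[r,\cdot]$, where $\nabla^s$ is a torsion free symplectic
connection and $r$ has weight $\ge3$. In a symplectic frame write it as
$d+[\Gamma^F,\cdot]$, where the expansion of $\Gamma^F$ in {\em symmetrized}
monomials has no scalar term. The cohomology class of the Weyl curvature
$d\Gamma^F+\frac12[\Gamma^F,\Gamma^F]$ depends only on the equivalence class of the
algebra of flat sections, and is called its Fedosov class.

\begin{propn}\label{fedosov}
The Fedosov class of $\bA^1_\gamma$ is represented by $\omega_t+\frac t2\rho$, where
$\rho=d\tr A$ is the trace of the curvature of $\nabla^0$ on $\PP^\perp$.
\end{propn}

\begin{proof}
We first show that $\Omega=\omega_t$, working in $\WW^0$. Let
$\sum(\beta_iX_i-\alpha_iY_i)$ be the part of $\Gamma$ of degree one. By 2), the
formal 1-forms $\alpha_i,\beta_i$ form a coframe. Since $\Omega$ is scalar and
$\chi(\Gamma)=0$,
$$\Omega=\tfrac12\chi[\Gamma,\Gamma]=\sum\beta_i\wedge\alpha_i .$$
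If $a=f+\sum(p_iX_i+q_iY_i)+\cdots$ is flat, then $\chi(D^0a)=0$ reads
$df=\sum(p_i\alpha_i+q_i\beta_i)$. For two flat sections, the bracket of $f$ and $f'$
in $\bA^0_\gamma$ is $\chi[a,a']=\sum(q_ip_i'-p_iq_i')$. This is the bracket inverse
to $\sum\beta_i\wedge\alpha_i$. Hence $\Omega=\omega_t$.

Next, $D^1$ is a Fedosov connection. By 2), the part of $\gamma$ of weight one acts
as $-\delta$. The part of weight two changes $\nabla^0$ into a linear connection
$\nabla^s$ preserving $\omega$. The component of weight $-1$ of $(D^1)^2=0$ is
$\delta\nabla^s+\nabla^s\delta=0$, which says that $\nabla^s$ is torsion free.

Finally, $X_iY_j=\frac12(X_i\circ Y_j+Y_j\circ X_i)-\frac t2\delta_{ij}$. Therefore
$$\Gamma^F=\Gamma+\tfrac t2\tr A-\gamma_0,$$
where the global 1-form $\gamma_0$ is the scalar term of $\gamma$ in the symmetrized
expansion. So the Weyl curvature is $\omega_t+\frac t2\rho-d\gamma_0$.
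\end{proof}

\section{The main theorem and corollaries}

\begin{thm}\label{main}
Let $(M,\omega,\PP)$ be a polarized symplectic manifold.

a) The rule $\bA^1_\gamma\leftrightarrow\bA^0_\gamma$ is a bijection between
equivalence classes of PDQ's and $\Aut(M)$-orbits in $\YY$. The orbits in $\YY_D$
correspond exactly to the PDQ's whose extension class is defined.

\smallskip\noindent
Let $(\bA_t,\bO_t)$ be a PDQ and $(\omega_t,\PP_t)$ any point of its orbit.
\smallskip

b) $(\bA_t,\bO_t)$ is equivalent to a PSP $(\CC,\mu_t,\OO_t)$ with
$\OO_t=\OO_{\PP_t}$. Thus $\mu_t(f,g)=fg$ for $f\in\OO_t$, $g\in\CC$.

c) Whenever the extension class of $(\bA_t,\bO_t)$ in $H^1(M,\Omega^{1cl}_{\OO_t})$
is defined, $\omega_t$ represents it.

d) There are $\PP_t$-symplectic connections, and for any such $\nabla$ the form
$$\theta_t=\omega_t+\frac t2\tr(\nabla^2|_{\PP_t})$$
represents the Fedosov class of $\bA_t$. The pair $(\theta_t,\PP_t)$ lies in $\YY$,
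and it lies in $\YY_D$ if $(\omega_t,\PP_t)$ does.
\end{thm}

\begin{proof}
By Lemma \ref{types} b) and Propositions \ref{onto} and \ref{fibers}, the two maps
in (\ref{diagram}) are onto and have the same fibers. Together with Proposition
\ref{extension} b), this proves a).

Choose $\gamma$ with $\bA^1_\gamma$ equivalent to $(\bA_t,\bO_t)$. For the point of
the orbit given by $\bA_\gamma^0$, parts b) and c) are Proposition \ref{extension}.
Any other point is its image under a formal automorphism. We apply this
automorphism to $\bA^1_\gamma$ too; it preserves the usual product, so b) and c)
persist.

By Cartan's formula, formal automorphisms do not change the de Rham class of
$\omega_t$. The form $\omega_t$ and the projection along $\QQ$ give isomorphisms
$\PP_t\cong\PP_t^\perp\cong\PP^\perp[[t]]$. So $\tr(\nabla^2|_{\PP_t})$ and $\rho$ are
curvature traces of two connections on one bundle, and differ by an exact form.
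The first claim of d) now follows from Lemma \ref{connection} and Proposition
\ref{fedosov}. By the same lemma, locally
$\theta_t=\omega_t+\frac t2\sum d\lambda_i\wedge d\hat x_i$ with $\lambda_i\in\CC$.
Hence $\PP_t$ is Lagrangian for $\theta_t$. If $\hat x_i,\hat y_i$ are adapted
Darboux coordinates for $\omega_t$, then $\hat x_i$, $\hat y_i+\frac t2\lambda_i$ are
such for $\theta_t$.
\end{proof}

It remains to compare $\YY$ and $\YY_D$. We say that $\PP$ {\em satisfies the
Dolbeault lemma} if each neighborhood $U$ of a point contains a neighborhood $V$
of that point such that every section of $\PP^*$ over $U$ that is closed along $\PP$
has the form $df|_\PP$ over $V$. This is classical for real and for
(pseudo-)K\"ahler polarizations; for mixed ones see \cite{Ra}.

\begin{cor}\label{dolbeault}
If $\PP$ satisfies the Dolbeault lemma, then $\YY=\YY_D$, and every PDQ has an
extension class.
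\end{cor}

\begin{proof}
Locally we may assume that $\PP_t=\PP[[t]]$, by (\ref{taylor}), and that
$\omega_t=d\lambda$. Since $\PP_t$ is Lagrangian, each coefficient of
$\lambda|_\PP$ is closed along $\PP$. Subtracting an exact form on a smaller
neighborhood, we get $\lambda=\sum\hat y_i\,dx_i$. Then
$\omega_t=\sum d\hat y_i\wedge dx_i$.
\end{proof}

\begin{example}\label{mizohata}
On $\mathbb R^2$ with coordinates $u,v$, put $x=u-\sqrt{-1}\,v^2/2$ and $y=v$. Then
$\omega=dy\wedge dx=dv\wedge du$, and $\PP=(dx)^\perp$ is a polarization, spanned by
the Mizohata operator $\pa_y=\pa_v+\sqrt{-1}\,v\,\pa_u$. By \cite{Gr}, there is a
smooth $g$ such that $\pa_yh=g$ has no solution in any neighborhood of the origin.

The pair $((1+tg)\omega,\PP[[t]])$ lies in $\YY$. Adapted Darboux coordinates near
the origin would give $(1+tg)\omega=d(h\,dx)=(\pa_yh)\,\omega$ for some $h\in\CC$,
which is impossible at order $t$. So the pair is not in $\YY_D$, and by Theorem
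\ref{main} the corresponding PDQ has no extension class. Thus Propositions 4.1 b)
and 6.2 of \cite{Do} need an additional hypothesis.
\end{example}

\begin{thebibliography}{BNW}

\bibitem[BB]{BB} A.~Beilinson, J.~Bernstein, {\em A proof of Jantzen conjectures},
Adv. Soviet Math. 16, Part 1 (1993), 1--50.

\bibitem[BNW]{BNW} M.~Bordemann, N.~Neumaier, S.~Waldmann, {\em Homogeneous Fedosov
star products on cotangent bundles I}, Comm. Math. Phys. 198 (1998), 363--396.

\bibitem[BW]{BW} M.~Bordemann, S.~Waldmann, {\em A Fedosov star product of the Wick
type for K\"ahler manifolds}, Lett. Math. Phys. 41 (1997), 243--253.

\bibitem[BD]{BD} P.~Bressler, J.~Donin, {\em Polarized deformation quantization},
arXiv:math/0007186.

\bibitem[BNT]{BNT} P.~Bressler, R.~Nest, B.~Tsygan, {\em Riemann--Roch via
deformation quantization, II}, arXiv:math/0002115.

\bibitem[CLL]{CLL} K.~Chan, N.~C.~Leung, Q.~Li, {\em Kapranov's $L_\infty$
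structures, Fedosov's star products, and one-loop exact BV quantizations on
K\"ahler manifolds}, arXiv:2008.07057.

\bibitem[Do]{Do} J.~Donin, {\em Classification of polarized deformation
quantizations}, arXiv:math/0205211. Statement numbers refer to the arXiv text.

\bibitem[EW]{EW} C.~Emmrich, A.~Weinstein, {\em The differential geometry of
Fedosov's quantization}, arXiv:hep-th/9311094.

\bibitem[Fe]{Fe} B.~Fedosov, {\em Deformation quantization and index theory},
Akademie Verlag, Berlin, 1996.

\bibitem[Gr]{Gr} V.~V.~Grushin, {\em A differential equation without a solution},
Math. Notes 10 (1971), 499--501.

\bibitem[Ka1]{Ka1} A.~Karabegov, {\em Deformation quantizations with separation of
variables on a K\"ahler manifold}, Comm. Math. Phys. 180 (1996), 745--755.

\bibitem[Ka2]{Ka2} A.~Karabegov, {\em Cohomological classification of deformation
quantizations with separation of variables}, Lett. Math. Phys. 43 (1998), 347--357.

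\bibitem[KMS]{KMS} I.~Kol\'a\v r, P.~Michor, J.~Slov\'ak, {\em Natural operations in
differential geometry}, Springer, Berlin, 1993.

\bibitem[Ra]{Ra} J.~Rawnsley, {\em On the cohomology groups of a polarisation and
diagonal quantisation}, Trans. Amer. Math. Soc. 230 (1977), 235--255.

\bibitem[RY]{RY} N.~Reshetikhin, M.~Yakimov, {\em Deformation quantization of
Lagrangian fiber bundles}, arXiv:math/9907164.

\bibitem[WY]{WY} D.~Wang, Y.~Yau, {\em Quantization in polarization via transverse
Poincar\'e--Birkhoff--Witt theorem}, arXiv:2512.15060.

\bibitem[Xu]{Xu} P.~Xu, {\em Fedosov $*$-products and quantum momentum maps},
Comm. Math. Phys. 197 (1998), 167--197.

\end{thebibliography}
\end{document}
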